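\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem{defi}[theo]{Definition}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\wh}{\widehat}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\hp}{\widehat{\mathfrak{p}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Free $3$-distributions: holonomy and Fefferman constructions from a single harmonic tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of Armstrong's theorem that the free $3$-distributions with holonomy in $SO(4,2)$ or $SO(3,3)$ are locally the Fefferman spaces of integrable CR or Lagrangian contact structures, and that these Fefferman constructions are normal. The proof uses no conformal geometry, and treats the two cases together. It rests on the fact that one decomposable tensor generates the curvature on both sides of the construction. The duality for holonomy $G_2'$ is recovered as well.
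\end{abstract}

\tableofcontents

\section{Introduction}

A rank three distribution $H$ on a six-manifold $M$ is \emph{free} if the Lie bracket induces an isomorphism $\wedge^2 H \to TM/H$. Such a distribution has a canonical normal Cartan connection with values in $\mf{so}(4,3)$, and hence a holonomy group in $SO(4,3)$.

Armstrong \cite{Arm07,Arm08} determined what it means for this group to fix a non-null vector. There are Fefferman constructions of free $3$-distributions over five-dimensional split signature CR manifolds and Lagrangian contact manifolds. He showed that they are normal for integrable structures, and that they account locally for the holonomy reductions to $SO(4,2)$ and $SO(3,3)$. This is Theorem \ref{main} below.

His proof, the only one known to us, passes through a third geometry. It takes Bryant's conformal structure on $M$ and the normality of that construction \cite{Bry06}, proves a converse to it, and identifies the resulting inclusions into $SO(4,4)$ by means of spin representations. It then appeals to the normality and the holonomy characterisation of the classical conformal Fefferman space, for which see \cite{CG08,CG10,Lei}. The Lagrangian contact versions of these conformal results are treated in \cite{HSSTZ}.

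None of those steps is needed here. The curvature of each of our two geometries lies in a module generated by one decomposable tensor, and the Fefferman construction carries one generator to the other. This proves normality. For the converse, the generator visibly satisfies a linear identity with values in $\wedge^3\R^7$, so the curvature satisfies it too. Contracting the identity with the parallel vector shows that the curvature descends to a five-dimensional leaf space.

Two general theorems are used without proof: the existence and uniqueness of normal Cartan connections, and Kostant's theorem. Both also underlie the original argument. The other tools are known, but are short enough to be proved here. Lemma \ref{gen} is a case of a result of \v{C}ap \cite[Corollary 3.2]{Cap}, which has been combined with lowest weight vectors to prove the normality of other constructions, for instance in \cite[Section 5]{LNS}. The reduction and descent in Section \ref{hol} are cases of \cite{CGH} and \cite{Cap}; see \cite[Theorem 4]{Guo} for a general formulation. Comparing codifferentials by an orthogonal projection is a device from \cite{CG10}. What we add is the matching of the generators and the identity (\ref{key}).

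The last section is not needed for the main theorem. It uses the same curvature identities to recover Armstrong's dual distribution.

\section{The two geometries}

\subsection{Homogeneous models} \label{models}

Let $V=\R^{(4,3)}$, with metric $h$. Take a basis $e_1,e_2,e_3,v,f_1,f_2,f_3$ whose only non-zero products are $h(e_i,f_i)=h(v,v)=1$. We write $xy$ for the bivector $x\wedge y$, and identify $\hg=\mf{so}(V)$ with $\wedge^2V$ by
\[
(xy)(z)=h(y,z)x-h(x,z)y.
\]
Duals and orthogonal projections in $\hg$ refer to the invariant form
\[
\langle xy,zw\rangle=h(x,z)h(y,w)-h(x,w)h(y,z).
\]

Let $\wh G=SO(V)$, and let $\wh P$ be the stabiliser of $B=\mathrm{span}(e_1,e_2,e_3)$. Giving $e_i,v,f_i$ the degrees $1,0,-1$ defines a grading $\hg=\hg_{-2}\oplus\dots\oplus\hg_2$ whose non-negative part is $\hp$. The positive part $\hp_+\cong(\hg/\hp)^*$ is spanned by the $e_iv$ and the $e_ie_j$.

Now fix $\eps=\pm1$ and put
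\[
u=\tfrac12e_3+\eps f_3,\qquad \tau=\tfrac12e_3-\eps f_3.
\]
These vectors are orthogonal, with $h(u,u)=\eps=-h(\tau,\tau)$ and $e_3=u+\tau$. Let $G\subset\wh G$ be the stabiliser of $\tau$. It is $SO(4,2)$ for $\eps=1$ and $SO(3,3)$ for $\eps=-1$, and its Lie algebra is $\g=\wedge^2\tau^\perp$. Let $P\subset G$ be the stabiliser of $B\cap\tau^\perp=\mathrm{span}(e_1,e_2)$. From now on $a,b\in\{1,2\}$. The grading of $\g$ for $P$ gives the degrees $1,0,-1$ to $e_a$, to $U=\mathrm{span}(u,v)$ and to $f_a$. Thus
\[
\p=\mf{gl}(2,\R)\oplus\R J\oplus\p_+,\qquad J=uv,\qquad
\p_+=\mathrm{span}(e_av,\ e_au,\ e_1e_2),
\]
where $\mf{gl}(2,\R)$ is spanned by the $e_af_b$.

The group $Q=G\cap\wh P$ lies in $P$. Both $\mf{gl}(2,\R)$ and $\p_+$ preserve $B$, whereas $J\equiv\eps f_3v$ modulo $\hp$. Hence $\dim\q=9$, and
\begin{equation}\label{transverse}
\p=\q\oplus\R J,\qquad \g/\q\cong\hg/\hp.
\end{equation}

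\subsection{Cartan connections}

We fix conventions for $(G,P)$; they apply equally to $(\wh G,\wh P)$. A general reference is \cite[Section 3.1]{CS}.

Let $\omega$ be a Cartan connection on a principal $P$-bundle $\mc P$. Evaluating $d\omega+\frac12[\omega,\omega]$ on the fields $\omega^{-1}(X)$ gives the equivariant curvature function
\[
\kappa:\mc P\to\wedge^2(\g/\p)^*\otimes\g=\wedge^2\p_+\otimes\g.
\]
Its component of homogeneity (total degree) $j$ is written $\kappa_j$.

On $\wedge^\bullet\p_+\otimes\g=\wedge^\bullet\g_-^*\otimes\g$ we have the Lie algebra differential $\partial$ of $\g_-$. We also have the $P$-equivariant codifferential $\partial^*$, which is zero on $\g$ and satisfies
\begin{equation}\label{cartan}
\partial^*(Z\wedge\psi)=-Z\cdot\psi-Z\wedge\partial^*\psi,\qquad Z\in\p_+.
\end{equation}
Both preserve homogeneity. In degree two, $\partial^*$ is the sum of the two $P$-equivariant maps
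\begin{align*}
\partial_1^*(Z\wedge Z'\otimes A)&=Z\otimes[Z',A]-Z'\otimes[Z,A],\\
\partial_2^*(Z\wedge Z'\otimes A)&=-[Z,Z']\otimes A.
\end{align*}
For our two algebras, the second map is
\begin{align}
\partial_2^*\psi&=e_1e_2\otimes\big(\psi(f_1v,f_2v)+\eps\,\psi(f_1u,f_2u)\big),\label{d2}\\
\wh\partial_2^*\psi&=\textstyle\sum_{i<j}e_ie_j\otimes\psi(f_iv,f_jv).\label{hd2}
\end{align}

\begin{defi}
The connection $\omega$ is \emph{regular} if $\kappa_j=0$ for $j\leq0$, and \emph{normal} if it is regular and $\partial^*\kappa=0$. It is \emph{torsion-free} if $\kappa$ takes values in $\wedge^2\p_+\otimes\p$; this forces $\kappa_j=0$ for $j\leq1$.
\end{defi}

For a regular connection of type $(\wh G,\wh P)$, the subspace $\hg_{-1}$ defines a free $3$-distribution. Every free $3$-distribution comes from a normal connection, unique up to isomorphism \cite[Section 4.3.2]{CS}. Its holonomy is that of the induced Tractor connection on $\wh{\mc P}\times_{\wh P}V$.

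Let $(X_l)$ be a homogeneous basis of $\g_-$, let $(Z^l)$ be the dual basis of $\p_+$, and let $D_l$ be differentiation along $\omega^{-1}(X_l)$. Since
\begin{equation}\label{bracket}
\omega\big([\omega^{-1}(X),\omega^{-1}(Y)]\big)=[X,Y]-\kappa(X,Y),
\end{equation}
the Bianchi identity takes the form
\begin{equation}\label{bianchi}
\partial\kappa+\sum_lZ^l\wedge D_l\kappa+\sum_{\mathrm{cyclic}}\kappa(\kappa(\cdot,\cdot),\cdot)=0.
\end{equation}
Suppose that $\omega$ is normal, and that all components below $\kappa_j$ vanish identically, where $j\geq1$. The last two terms then have homogeneity greater than $j$, so $\partial\kappa_j=0$. Thus \emph{the lowest component of a normal curvature is harmonic}: it is killed by $\square=\partial\partial^*+\partial^*\partial$.

\subsection{Harmonic curvature} \label{harm}

We use Kostant's theorem in the following form (\cite{Kos}, \cite[Section 3.3]{CS}). Take a complex simple graded Lie algebra $\g$, with a Borel subalgebra in $\p$ and highest root $\mu$. Then $\square$ acts by a scalar on each $\g_0$-isotypic component of $\wedge^2\p_+\otimes\g$. Its kernel is the sum of the irreducible $\g_0$-modules generated by the tensors
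\[
E_\alpha\wedge E_{s_\alpha\beta}\otimes E_{-s_\alpha s_\beta\mu}.
\]
Here the $E$'s are root vectors, the $s$'s are reflections, and $\alpha\neq\beta$ run over the simple roots for which $\alpha$ and $s_\alpha\beta$ are roots of $\p_+$.

Let $\lambda_i$ be the weight of $e_i$. For $\hg$ take the simple roots $\lambda_2-\lambda_3$, $\lambda_3-\lambda_1$, $\lambda_1$, so that $\mu=\lambda_2+\lambda_3$. The only pair is $(\alpha,\beta)=(\lambda_1,\lambda_3-\lambda_1)$. It gives, in homogeneity three,
\begin{equation}\label{hphi}
\wh\Phi=(e_1v)\wedge(e_1e_3)\otimes e_1f_2.
\end{equation}

For $\g$, let $\pm\delta$ be the weights of the null vectors $n_\pm=v\pm\sqrt{-\eps}\,u$. Take the simple roots $\lambda_2-\lambda_1$ and $\lambda_1\pm\delta$, so that $\mu=\lambda_1+\lambda_2$. The pairs $(\lambda_1\pm\delta,\lambda_2-\lambda_1)$ give, in homogeneity one,
\begin{equation}\label{tors}
(e_1n_\pm)\wedge(e_2n_\pm)\otimes f_2n_\pm.
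\end{equation}
The remaining pairs $(\lambda_1\pm\delta,\lambda_1\mp\delta)$ give multiples of one real tensor of homogeneity two,
\begin{equation}\label{phi}
\Phi=(e_1v)\wedge(e_1u)\otimes e_1f_2.
\end{equation}

Let $\E$ be the $\p$-module generated by $\Phi$, and $\wh\E$ the $\hp$-module generated by $\wh\Phi$. By equivariance, their elements are killed by the respective codifferentials, and have values in $\p$ and $\hp$ respectively.

\begin{lemm}[\v{C}ap] \label{gen}
The curvature of a normal torsion-free connection of type $(G,P)$ takes values in $\E$. The same holds for $(\wh G,\wh P)$ and $\wh\E$.
\end{lemm}
\begin{proof}
The last term of (\ref{bianchi}) vanishes. Applying $\partial^*$ to the rest and using (\ref{cartan}) gives
\[
\square\kappa=\sum_lZ^l\cdot D_l\kappa.
\]
Suppose inductively that the components below $\kappa_j$ take values in $\E$. Then so do their derivatives. Each $Z^l$ raises homogeneity, so $\square\kappa_j$ takes values in $\E$. Being a $\g_0$-module, $\E$ is the sum of its intersections with the eigenspaces of $\square$. It therefore contains the components of $\kappa_j$ with non-zero eigenvalue. It contains the harmonic component as well, by the list above and because $\kappa_1=0$. The argument for $\wh\E$ is identical.
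\end{proof}

\begin{prop} \label{ident}
The curvature $\wh\kappa$ of a normal connection of type $(\wh G,\wh P)$ takes values in $\wh\E$. It satisfies $\wh\partial_1^*\wh\kappa=\wh\partial_2^*\wh\kappa=0$ and, for all $X\in\hg$,
\begin{equation}\label{key}
\sum_{i=1}^3e_i\wedge\wh\kappa(f_iv,X)=0\quad\text{in }\wedge^3V.
\end{equation}
\end{prop}
\begin{proof}
Since the lowest component is harmonic, $\wh\kappa_1=\wh\kappa_2=0$ and $\wh\kappa_3$ has values in $\hg_0$. The space $\wedge^2\hp_+\otimes\hg_-$ has homogeneities at most three. So the connection is torsion-free, and Lemma \ref{gen} applies.

Any $\hp$-equivariant linear map that kills $\wh\Phi$ must now kill $\wh\kappa$. This covers $\wh\partial_2^*$, as $[e_1v,e_1e_3]=0$, and hence $\wh\partial_1^*$.

The map $\hp_+\to V$, $Z\mapsto Z(v)$, is $\hp$-equivariant, because $\hp$ sends $v$ into $B$ and $\hp_+$ kills $B$. It sends $e_iv$ to $e_i$ and $e_ie_j$ to zero. The left side of (\ref{key}) is therefore obtained from $\wh\kappa$ by the equivariant map
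\[
Z\wedge Z'\otimes A\ \mapsto\ Z'\otimes\big(Z(v)\wedge A\big)-Z\otimes\big(Z'(v)\wedge A\big).
\]
This sends $\wh\Phi$ to $e_1e_3\otimes(e_1\wedge e_1\wedge f_2)=0$.
\end{proof}

\section{The Fefferman construction} \label{feff}

Let $(\mc P\to N,\omega)$ be a Cartan geometry of type $(G,P)$. Its \emph{Fefferman space} is the six-manifold $M=\mc P/Q$. By (\ref{transverse}), $\omega$ extends uniquely to a Cartan connection $\wh\omega$ of type $(\wh G,\wh P)$ on $\mc P\times_Q\wh P\to M$. The holonomy of $\wh\omega$ lies in $G$, since $\omega$ kills $\tau$.

Dual to the surjection $\hg/\hp\cong\g/\q\to\g/\p$ is a $Q$-equivariant injection $\iota:\p_+\to\hp_+$. If $\pi:\hg\to\g$ is the orthogonal projection, $\iota Z$ is the unique element of $\hp_+$ with $\pi\iota Z=Z$. As $e_3=u+\tau$,
\[
\iota(e_av)=e_av,\qquad\iota(e_au)=e_ae_3,\qquad\iota(e_1e_2)=e_1e_2.
\]
We also write $\iota$ for the induced map $\wedge^2\p_+\otimes\g\to\wedge^2\hp_+\otimes\hg$. Along $\mc P$ the two curvature forms agree, so $\wh\kappa=\iota\kappa$. Comparing (\ref{hphi}) with (\ref{phi}), we find
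\begin{equation}\label{match}
\iota\Phi=\wh\Phi.
\end{equation}

\section{CR and Lagrangian contact structures}

\begin{defi}
Let $K$ be a contact distribution on a five-manifold $N$, with Levi bracket $\mc L:\wedge^2K\to TN/K$. Let $J$ be an endomorphism of $K$ with
\[
J^2=-\eps,\qquad\mc L(JX,Y)+\mc L(X,JY)=0.
\]
For $\eps=1$ this is a (partially integrable) \emph{CR structure}. It has \emph{split signature} if $\mc L(X,JX)$ is indefinite. For $\eps=-1$ it is a \emph{Lagrangian contact structure}. It is \emph{integrable} if both eigenbundles of $J$ are involutive, where we complexify if $\eps=1$.
\end{defi}

\begin{theo}[Armstrong] \label{main}
Let $G$ be $SO(4,2)$ or $SO(3,3)$, as in Section \ref{models}.
\begin{enumerate}
\item The structures underlying the regular geometries modelled on $G/P$ are, respectively, the five-dimensional split signature CR structures and Lagrangian contact structures.
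\item The connection $\wh\omega$ on the Fefferman space is normal if and only if $\omega$ is normal and its underlying structure is integrable.
\item Let $(M,H)$ be a free $3$-distribution whose normal Cartan connection has holonomy in $SO(4,2)$. Then $M$, with this connection, is locally the Fefferman space of an integrable split signature CR manifold with its normal Cartan connection. If instead the holonomy lies in $SO(3,3)$, the same holds on an open dense subset of $M$, over an integrable Lagrangian contact manifold.
\end{enumerate}
\end{theo}

The word ``locally'' is implicit in \cite{Arm07} and explicit in \cite{Arm08}. It is necessary, since the hypothesis survives the removal of a point from $M$. We prove the three parts in turn.

\subsection{The underlying structure}

The space $\g_{-1}$ is spanned by the $f_aw$ with $w\in U$, and
\[
[f_aw,f_bw']=-h(w,w')f_af_b.
\]
So $\g_-$ is the five-dimensional Heisenberg algebra. The element $J$ is central in $\g_0$, kills the $f_a$, and has $J(v)=u$ and $J(u)=-\eps v$. Its action on $\g_{-1}$ thus squares to $-\eps$, is skew for the bracket, and commutes with the action of $P$. The non-degenerate quadratic form $[X,JX]$ vanishes at $X=f_1v$, so it is indefinite. Hence a regular $\omega$ induces a structure of the stated kind.

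The graded derivations of $\g_-$ commuting with $J$ form $\mf u(1,1)\oplus\R$ or $\mf{gl}(2,\R)\oplus\R$. These have dimension five, so they equal $\g_0$. Thus $(\g,\p)$ is the usual model for these structures, namely the contact grading of $\mf{su}(2,2)\cong\mf{so}(4,2)$ or $\mf{sl}(4,\R)\cong\mf{so}(3,3)$. Each such structure has a normal Cartan connection of this type, unique up to isomorphism \cite[Sections 4.2.3, 4.2.4]{CS}. This proves part 1.

\begin{rem}
The structure group of that canonical Cartan bundle contains $P/\{\pm1\}$ as an open subgroup, and may be replaced by $P$ locally. No global lift to $P$ is required. Indeed $-1\in SO(\tau^\perp)$ does not preserve $B$, so $Q$ embeds in $P/\{\pm1\}$. Section \ref{feff} and the proof of part 2 therefore apply unchanged to the canonical bundle, over all of $N$.
\end{rem}

\begin{lemm} \label{integ}
A normal $\omega$ is torsion-free if and only if its underlying structure is integrable.
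\end{lemm}
\begin{proof}
The eigenspaces of $J$ on $\g_{-1}$ are the abelian subalgebras $K_\pm=\mathrm{span}(f_1n_\pm,f_2n_\pm)$. By (\ref{bracket}), integrability means that $\kappa(K_\pm,K_\pm)\subset K_\pm+\p$. The component $\kappa_1$ is harmonic, so by (\ref{tors}) it lies in
\[
(\wedge^2K_+^*\otimes K_-)\oplus(\wedge^2K_-^*\otimes K_+).
\]
Hence integrability is equivalent to $\kappa_1=0$, which holds if $\omega$ is torsion-free. Conversely, if $\kappa_1=0$ then $\kappa_2$ is harmonic, so has values in $\g_0$. As $\dim\g_2=1$, the space $\wedge^2\p_+\otimes\g_-$ has homogeneities at most two. So $\omega$ is torsion-free.
\end{proof}

\subsection{Normality}

Part 2 follows from Lemma \ref{integ} and the next proposition.

\begin{prop} \label{normal}
If $\omega$ is normal and torsion-free, then $\wh\omega$ is normal. Conversely, if $\wh\omega$ is normal on an open subset of $M$ that projects onto $N$, then $\omega$ is normal and torsion-free.
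\end{prop}
\begin{proof}
The element $J$ kills $e_1$ and $f_2$ and is trace-free on $U$, so $J\cdot\Phi=0$. Since $\p=\q\oplus\R J$, the Poincar\'e--Birkhoff--Witt theorem shows that $\Phi$ generates $\E$ already as a $\q$-module. Now $\iota$ is $\q$-equivariant, so (\ref{match}) gives $\iota\E\subset\wh\E$. If $\omega$ is normal and torsion-free, $\kappa$ takes values in $\E$ by Lemma \ref{gen}. Then $\wh\kappa=\iota\kappa$ takes values in $\wh\E$ along $\mc P$, and $\wh\omega$ is normal.

For the converse, it suffices by equivariance to work at a point $p\in\mc P$ over the given open set. There Proposition \ref{ident} applies to $\wh\kappa=\iota\kappa$. The values of $\kappa$ lie in $\g\cap\hp\subset\p$, so $\omega$ is torsion-free, and hence regular. The projection $\pi$ is $\g$-equivariant, so $\pi[\iota Z,A]=[Z,A]$ for $A\in\g$. Consequently
\[
\partial_1^*\kappa=(\pi\otimes\pi)\,\wh\partial_1^*\wh\kappa=0.
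\]
By (\ref{hd2}), $\kappa(f_1v,f_2v)$ vanishes at $p\exp(sJ)$ for all small $s$. So at $p$ the quadratic map $w\mapsto\kappa(f_1w,f_2w)$ vanishes on the vectors $\exp(sJ)(v)$. These span infinitely many lines of the plane $U$, so the map is zero. Now (\ref{d2}) gives $\partial_2^*\kappa=0$.
\end{proof}

\subsection{Holonomy reduction} \label{hol}

It remains to prove part 3. Let $(\wh{\mc P}\to M,\wh\omega)$ be normal, with holonomy in $G$. There is then a parallel Tractor: an equivariant function $t:\wh{\mc P}\to V$ with $dt=-\wh\omega\cdot t$ and $h(t,t)=-\eps$. Let $M_0\subset M$ be the open set over which $t\notin B^\perp$.

\begin{lemm} \label{reduce}
The set $M_0$ is all of $M$ if $\eps=1$, and is dense if $\eps=-1$. The set $\mc Q=t^{-1}(\tau)$ is a principal $Q$-bundle over $M_0$, and $\wh\omega$ restricts to a $\g$-valued Cartan connection on it. Along $\mc Q$ we have $\wh\kappa(J,\cdot)=0$.
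\end{lemm}
\begin{proof}
Where $t\in B^\perp=B\oplus\R v$, we have $h(t,v)^2=-\eps$. This is impossible if $\eps=1$. If $\eps=-1$, the derivative of $h(t,e_1)$ along $\wh\omega^{-1}(f_1v)$ at such a point is $-h(t,v)\neq0$. So $M\setminus M_0$ has empty interior.

Where $t\notin B^\perp$, choose a basis $(e_i')$ of $B$ with $h(e_i',t)=h(e_i,\tau)$. By Witt's theorem, some isometry of $V$ takes $e_i$ to $e_i'$ and $\tau$ to $t$. After precomposing with the reflection in $v$ if necessary, it lies in $\wh P$. So over $M_0$ the function $t$ takes values in the orbit $\wh P\tau\cong\wh P/Q$, and $\mc Q$ is a reduction to $Q$. On $T\mc Q$ we have $\wh\omega\cdot\tau=0$. Thus $\wh\omega$ is $\g$-valued there, and is a Cartan connection because $\dim\mc Q=15=\dim\g$.

Along $\mc Q$, the values of $\wh\kappa$ therefore lie in $\wedge^2\tau^\perp$. Contract (\ref{key}) with $h(\tau,\cdot)$. Since $e_1,e_2\in\tau^\perp$ and $h(\tau,e_3)\neq0$, what remains is $\wh\kappa(f_3v,X)=0$. Finally, $J\equiv\eps f_3v$ modulo $\hp$.
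\end{proof}

Take a section $\sigma$ of $\mc Q$ near a point of $M_0$, and put $\theta=\sigma^*\wh\omega$. Let $R$ be the nowhere zero vector field with $\theta(R)\equiv J$ modulo $\q$. Choose a flow box $N\times I$ centred at our point, in which $R=\partial/\partial r$. As $\theta(R)$ lies in $\p$, the linear equation
\[
\partial\gamma/\partial r=\gamma\,\theta(R),\qquad\gamma(x,0)=1,
\]
has a solution $\gamma:N\times I\to P$. The gauge transform
\[
\eta=\gamma\theta\gamma^{-1}-d\gamma\,\gamma^{-1}
\]
satisfies $\eta(R)=0$. By Lemma \ref{reduce}, $R$ also inserts trivially into the curvature of $\eta$, and hence into $d\eta$. So $\eta$ is pulled back from $N$. It agrees with $\theta$ on the slice $r=0$, so it induces isomorphisms $T_xN\to\g/\p$. Therefore
\[
\omega=p^{-1}\eta\,p+p^{-1}dp,\qquad(x,p)\in N\times P,
\]
is a Cartan connection of type $(G,P)$ over $N$.

The $Q$-equivariant map $\sigma(x,r)q\mapsto(x,\gamma(x,r)q)$ pulls $\omega$ back to
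\[
q^{-1}\theta q+q^{-1}dq=\wh\omega|_{\mc Q}.
\]
In particular it is a local diffeomorphism. After shrinking, it identifies the flow box and its Cartan connection with an open subset of the Fefferman space of $\omega$, and this subset projects onto $N$. By Proposition \ref{normal}, $\omega$ is normal and torsion-free. By Lemma \ref{integ}, the structure on $N$ is integrable. This completes the proof of Theorem \ref{main}. \qed

\section{$G_2'$ structures}

We close with the other holonomy reduction of \cite{Arm07}. The use of the Bianchi identity below follows that paper; a dimension count replaces its octonion calculations.

Recall that $G_2'\subset SO(V)$ is fourteen-dimensional, and is the stabiliser in $GL(V)$ of a three-form $\varphi$ \cite{Bry87}. The cross product is defined by $h(x\times y,z)=\varphi(x,y,z)$, and $h(x\times y,x\times y)$ is a constant multiple of $h(x,x)h(y,y)-h(x,y)^2$.

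\begin{theo}[Armstrong]
A holonomy reduction of a free $3$-distribution $H$ to $G_2'$ singles out a Weyl structure on an open dense set. The complement $H'$ to $H$ that this defines is a free $3$-distribution with the same normal Tractor connection. The same construction applied to $H'$ returns $H$.
\end{theo}
\begin{proof}
View the parallel three-form as a function $\varphi$ on $\wh{\mc P}$ with $d\varphi=-\wh\omega\cdot\varphi$. Suppose that $\varphi(e_1,e_2,e_3)$ vanished on an open set. By repeated differentiation, $\varphi$ would annihilate the $\hg$-module generated by $e_1\wedge e_2\wedge e_3$, which is all of the irreducible module $\wedge^3V$. So $\varphi|_B\neq0$ over an open dense set, where we now work. There $B'=B\times B$ is an isotropic $3$-plane dual to $B$. The frames in which $B'=\mathrm{span}(f_1,f_2,f_3)$ form a reduction to $GL(3,\R)$, that is, a Weyl structure.

Let $\varphi_0$ be the value of $\varphi$ in one such frame, and $G_2'$ its stabiliser. The group $S=G_2'\cap\wh P$ preserves $B$, $B'$ and $\varphi_0|_B$, so lies in $SL(3,\R)$. Its dimension is at least $14-6$. Hence $S=SL(3,\R)$ and $\g_2'+\hp=\hg$, so that $\wh P\varphi_0$ is open in $\wh G\varphi_0$. Locally, then, the frames with $\varphi=\varphi_0$ form an $S$-bundle, on which $\wh\omega$ is a $\g_2'$-valued Cartan connection.

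Identify $V^*$ with $V$. Invariance under $S$ forces
\[
\varphi_0=c_1\,e_1\wedge e_2\wedge e_3+c_2\,f_1\wedge f_2\wedge f_3+c_3\,v\wedge\textstyle\sum_ie_if_i.
\]
Here $c_1\neq0$, as otherwise doubling the $e_i$ and halving $v$ would be a non-orthogonal symmetry. So $\varphi_0|_{B'}\neq0$ and $B'\times B'=B$, and the stabiliser $\wh P'$ of $B'$ also meets $G_2'$ in $S$. Extending the $S$-bundle to $\wh P'$ gives a second Cartan connection $\wh\omega'$, with the same Tractor connection.

As $S$-modules, $\hg_{-1}\cong\hg_2$ and $\hg_{-2}\cong\hg_1$. Therefore
\[
\g_2'=\mf s\oplus\mf m\oplus\mf m',\qquad\mf m\subset\hg_{-1}\oplus\hg_2,\qquad\mf m'\subset\hg_{-2}\oplus\hg_1.
\]
The summand $\mf m$ gives $H$, while $\mf m'$ gives both $H'$ and the distribution of $\wh\omega'$. It remains to show that $\wh\omega'$ is normal.

By Proposition \ref{ident}, the common curvature $\kappa$ has values in $\g_2'\cap\hp=\mf s$. So $\wh\omega'$ is torsion-free. The part of the Bianchi identity with values in $\mf m\oplus\mf m'$ is then $\sum_{\mathrm{cyclic}}[X,\kappa(Y,Z)]=0$. For $X\in\mf m$ and $Y,Z\in\mf m'$, its $\mf m$-component gives $\kappa(Y,Z)=0$. By (\ref{hd2}), this is the condition $\wh\partial_2^*\kappa=0$ for $\wh\omega'$. For $\mf s$-valued $\kappa$, the condition $\wh\partial_1^*\kappa=0$ involves only the action of $\mf s$ on $\hp_+\cong(\mf m\oplus\mf m')^*\cong\hp'_+$. It holds for $\wh\omega$, and so for $\wh\omega'$. Thus $\wh\omega'$ is normal and $H'$ is free. The last claim follows from $B'\times B'=B$.
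\end{proof}

\end{document}
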